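\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Galois groups of the zeros of Drinfeld Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every $q$ and every $k\ge4$, the Galois group of the $j$-invariants of the non-elliptic zeros of the Drinfeld Eisenstein series of weight $q^k-1$. It is the symmetric group if $q$ is odd or $q=2$, and the alternating group otherwise. We show that the corresponding Deuring polynomials of level $T$ have a full wreath product as Galois group. For the para-Eisenstein series with $q\ge3$ we prove irreducibility for all $k\ge4$ and determine the Galois group for all $k\ge10$. The main tools are a discriminant formula in characteristic zero and, for the para-Eisenstein series, a positivity argument based on the product formula.
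\end{abstract}

\section{Introduction}

The zeros of Eisenstein series are much better understood analytically than arithmetically. Rankin and Swinnerton-Dyer \cite{rsd} located the zeros of the Eisenstein series for $\mathrm{SL}_2(\mathbb Z)$. The $j$-invariants of the non-elliptic zeros are the roots of a polynomial over $\mathbb Q$, and the computations of Gekeler \cite{ge2} led to the expectation that its Galois group is always the full symmetric group.

The same question arises for Drinfeld modular forms over $K=\F(T)$. Write $[i]=T^{q^i}-T$, let $g$ and $\Delta$ be the normalized coefficients of the universal Drinfeld module of rank two, and put $j=g^{q+1}/\Delta$. The normalized Eisenstein series $g_k$ and para-Eisenstein series $m_k$ of weight $q^k-1$ are multiples of the coefficients of the logarithm and of the exponential of this module. By \cite{ge1,ge3} they are given by $g_0=m_0=1$, $g_1=m_1=g$ and
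\begin{equation}\label{eq:forms}
g_k=g^{q^{k-1}}g_{k-1}-[k-1]\Delta^{q^{k-2}}g_{k-2},\qquad
m_k=g\,m_{k-1}^q+[k-1]^q\Delta\,m_{k-2}^{q^2}.
\end{equation}
Both reduce to the Hasse invariant modulo every prime of degree $k$. Let $\epsilon_k\in\{0,1\}$ be the parity of $k$ and put $d_k=(q^k-q^{\epsilon_k})/(q^2-1)$. Then
$$g_k=\Delta^{d_k}g^{\epsilon_k}P_k(j),\qquad m_k=\Delta^{d_k}g^{\epsilon_k}Q_k(j)$$
with monic polynomials $P_k,Q_k\in\F[T][X]$ of degree $d_k$. The problem of finding the Galois group of $P_k$ goes back to Cornelissen \cite{co1}, see also \cite{co2}. He proved irreducibility and, in odd characteristic and under further hypotheses, obtained the symmetric group, making use of divisibility properties of class numbers of quadratic function fields.

We solve this problem for all $q$. The answer is not always the symmetric group. Throughout, $L=\Fb(T)$.

\begin{theorem}\label{thm:P}
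Let $k\ge4$. The Galois group of $P_k$, over $K$ as well as over $L$, is
$$G_k=\begin{cases}S_{d_k}&\text{if $q$ is odd or $q=2$,}\\ A_{d_k}&\text{if $q\ge4$ is even.}\end{cases}$$
\end{theorem}

\begin{theorem}\label{thm:Q}
Let $q\ge3$ and $k\ge4$. Then $Q_k$ is irreducible over $L$. If $q^{k-5}\ge12k$, then its Galois group over $K$ and over $L$ is $G_k$. This applies to all $k\ge10$, and to all $k\ge6$ if $q\ge73$.
\end{theorem}

Bassa and Beelen \cite{bb} described the supersingular points of $X_0(T)$ by Deuring polynomials $p_k(s)\in K[s]$, whose definition is recalled in Section~\ref{sec:deuring}.

\begin{theorem}\label{thm:D}
Let $k\ge4$. The Galois group of $p_k(s)/(s-1)^{\epsilon_k}$ over $K$ and over $L$ is the wreath product $\PGL_2(\F)\wr G_k$, acting on $(q+1)d_k$ points.
\end{theorem}

For odd $q$, Theorem~\ref{thm:P} overlaps with the work of Cornelissen, and we include a proof of the irreducibility of $P_k$ only to cover all $q$ at once. We know of no earlier determination of the group for even $q$, or of the groups in Theorems~\ref{thm:Q} and~\ref{thm:D}. Our result on $Q_k$ is incomplete: for $q=2$, and for $q^{k-5}<12k$, we decide whether the group lies in $A_{d_k}$ but do not determine it.

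In Section~\ref{sec:disc} we compute the discriminant of a universal polynomial which specializes to $P_k$ and $Q_k$. This separates the symmetric from the alternating case. For $P_k$ the inertia groups contain long cycles, and Section~\ref{sec:P} concludes with a theorem of Jones. For $Q_k$ we show in Section~\ref{sec:Q} that roots which are close at a wildly ramified place are usually conjugate, and deduce $4$-transitivity from the product formula. Both final steps depend on the classification of finite simple groups.

\section{The polynomials $F_k$ and their discriminants}\label{sec:disc}

Put $c_k=d_k-d_{k-1}$. For $k\ge2$ we have
\begin{equation}\label{eq:degrees}
d_k=d_{k-2}+q^{k-2}=qd_{k-1}+1-\epsilon_k,\qquad (q+1)c_k=q^{k-1}+(-1)^k .
\end{equation}
In particular $c_k\ge d_k/2$, and $c_k$ is prime to the characteristic $p$ of $\F$.

\begin{definition}
Let $R=\mathbb Z[b_1^{\pm1},b_2^{\pm1},\dots]$ with indeterminates $b_i$. We define $F_k\in R[X]$ by $F_0=F_1=1$ and
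$$F_k=X^{c_k}F_{k-1}-b_{k-1}F_{k-2}\qquad(k\ge2).$$
\end{definition}

By induction $F_k(0)=\pm b_{k-1}b_{k-3}\cdots$, where only positive indices occur, and
\begin{equation}\label{eq:closed}
X^{-d_k}F_k(X)=\sum_S\prod_{i\in S}\bigl(-b_iX^{-q^{i-1}}\bigr),
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,k-1\}$ without two consecutive elements. Formulas of this type appear in \cite{ep}.

\begin{lemma}\label{lem:spec}
The specialization $b_i=[i]$ of $F_k$ is $P_k$. The specialization $b_i=-[k-i]^{q^i}$ is $Q_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:degrees}, the polynomials $C_k=x^{\epsilon_k}F_k(x^{q+1})$ satisfy $C_k=x^{q^{k-1}}C_{k-1}-b_{k-1}C_{k-2}$. For $b_i=[i]$ this is the first recursion in \eqref{eq:forms} with $g=x$ and $\Delta=1$. It also shows that $C_k$ is the tridiagonal determinant with diagonal $x,x^q,\dots,x^{q^{k-1}}$, superdiagonal $b_1,\dots,b_{k-1}$ and subdiagonal $1,\dots,1$. For $b_i=-[k-i]^{q^i}$, expansion along the first row gives the second recursion.
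\end{proof}

\begin{example}
We have $F_2=X-b_1$ and $F_3=X^q-b_1X^{q-1}-b_2$. In characteristic $p$ the reciprocals of the roots of $F_3$ form an affine line over $\F$. Hence $P_3$ and $Q_3$ have solvable Galois groups, which explains the condition $k\ge4$.
\end{example}

The next computation follows Schur's method \cite{schur} for polynomials with a three-term recursion. In characteristic $p$ it reflects the fact that derivatives obey the same recursion, which was used in \cite{bb} to show that Deuring polynomials have simple roots. We work over $R$, because we need the result modulo $8$. Write $F_k^*=XF_k'-d_kF_k$.

\begin{proposition}\label{prop:disc}
Let $k\ge2$, and put
$$U_k=\sum_{i=1}^{k-1}q^{i-1}\frac{F_iF_{i-1}}{b_1\cdots b_{i-1}},\qquad e_i=d_k-d_i-\epsilon_{k-i}.$$
Then $\Res(F_k,F_{k-1})=\pm\prod_{i=1}^{k-1}b_i^{d_i}$, and
\begin{align}
F_k^*F_{k-1}-F_kF_{k-1}^*&=b_1\cdots b_{k-1}\,U_k,\label{eq:wronski}\\
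\disc F_k&=\pm\prod_{i=1}^{k-1}b_i^{e_i}\prod_{F_k(\xi)=0}U_k(\xi).\label{eq:disc}
\end{align}
In characteristic $p$ we have $U_k=1$.
\end{proposition}
\begin{proof}
Evaluating the recursion at the roots of $F_{k-1}$ gives
$$\Res(F_k,F_{k-1})=\pm b_{k-1}^{d_{k-1}}\Res(F_{k-1},F_{k-2}),$$
which proves the first formula. Differentiating the recursion gives
$$F_k^*=X^{c_k}F_{k-1}^*-b_{k-1}F_{k-2}^*+q^{k-2}b_{k-1}F_{k-2}.$$
So the left side $W_k$ of \eqref{eq:wronski} satisfies $W_k=b_{k-1}(W_{k-1}+q^{k-2}F_{k-1}F_{k-2})$ and $W_1=0$. This proves \eqref{eq:wronski}. At a root $\xi$ of $F_k$ it reads $\xi F_k'(\xi)F_{k-1}(\xi)=b_1\cdots b_{k-1}U_k(\xi)$. The product over all $\xi$ yields \eqref{eq:disc}.
\end{proof}

In particular $P_k$ and $Q_k$ are separable. In characteristic two we write $\wp(Z)=Z^2+Z$, and use the following standard substitute for the square root of the discriminant (compare \cite{berlekamp,swan}).

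\begin{lemma}\label{lem:sign}
Let $f\in R[X]$ be monic with $\disc f=\pm m^2(1+4a)$, where $m\in R^\times$ and $a\in R$. Specialize $R$ to a field of characteristic two. Then the subfield of the splitting field fixed by the even permutations is generated by a solution of $\wp(Z)=a$.
\end{lemma}
\begin{proof}
Write the Vandermonde determinant of the roots as $\delta_+-\delta_-$, where $\delta_+$ and $\delta_-$ collect the even and the odd terms. Then $u=\delta_++\delta_-$ and $w=\delta_+\delta_-$ lie in $R$, and $\disc f=u^2-4w$. After specialization the subfield in question is generated by $\delta_+/u$, and $\wp(\delta_+/u)=w/u^2$. Since $R/2R$ is a domain, $u=m(1+2h)$ with $h\in R$. Reduction modulo $4$ shows that the sign is $+$. Hence $w=m^2(h^2+h-a)$, and $w/u^2$ specializes to $a+\wp(h)$.
\end{proof}

\begin{corollary}\label{cor:sign}
Let $k\ge4$. If $q\ge4$ is even, the Galois groups of $P_k$ and $Q_k$ over $K$ lie in $A_{d_k}$. Otherwise their Galois groups over $L$ contain odd permutations. For $q=2$, the corresponding quadratic extension of $L$ attached to $P_k$ is given by $\wp(Z)=1/[1]$.
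\end{corollary}
\begin{proof}
The polynomial $[i]$ has simple zeros, namely the $\theta\in\Fb$ whose degree over $\F$ divides $i$. Let $q$ be odd. Then $e_{k-2}=q^{k-2}$ is odd, so $\disc P_k$ has odd order at the $\theta$ of degree $k-2$. If $i$ is the least index with $e_i$ odd, then $\disc Q_k$ has odd order at the $\theta$ of degree $k-i$.

Let $q$ be even and $d=d_k$. As $d_i\equiv1-\epsilon_i\pmod2$ for $i\ge1$, all $e_i$ are even. To apply Lemma~\ref{lem:sign} we compute $\Pi=\prod_\xi U_k(\xi)$ modulo $8$. Note that $\sum\xi=b_1$. If $8\mid q$, then $\Pi\equiv1$ and $a$ is even. If $q=4$, then $U_k\equiv1+4(X-b_1)/b_1$, so $a\equiv1-d\pmod2$. In both cases $\wp(Z)=a$ is solvable in $\F$.

For $q=2$ we have
$$U_k\equiv\Bigl(\frac{2X}{b_1}-1\Bigr)\Bigl(1+4\,\frac{F_3F_2}{b_1b_2}\Bigr)\pmod 8 .$$
By \eqref{eq:closed}, $F_k=X^d-b_1X^{d-1}-b_2X^{d-2}$ up to terms of degree at most $d-4$. Hence $\prod(1-2\xi/b_1)\equiv-(1+4b_2/b_1^2)\pmod8$ and $\sum\xi^3\equiv b_1^3+b_1b_2\pmod2$. Since $F_3F_2\equiv X^3+(b_1^2+b_2)X+b_1b_2$ modulo $2$, we get $\sum(F_3F_2)(\xi)\equiv d\,b_1b_2$. Therefore
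$$a\equiv b_2/b_1^2+d\pmod2 .$$
For $P_k$ we have $b_2/b_1^2=1+1/[1]$, and for $Q_k$ we have $b_2/b_1^2=([k-2]/[k-1])^4$. Modulo $\wp(L)$, the element $a$ thus equals $1/[1]$, respectively $[k-2]/[k-1]$. Both functions have a simple pole, so they do not lie in $\wp(L)$.
\end{proof}

\section{The Eisenstein polynomials $P_k$}\label{sec:P}

For the rest of the paper we fix $k\ge4$ and write $d=d_k$, $c=c_k$ and $r=q^{k-2}$. Note that
\begin{equation}\label{eq:size}
r<d<\frac{q^2}{q^2-1}\,r .
\end{equation}
We denote by $L_\theta$ the completion of $L$ at $T=\theta$, and by $v$ its normalized valuation, extended to an algebraic closure. The residue field is algebraically closed. So the orbits of an inertia group on the roots of a polynomial correspond to the irreducible factors over $L_\theta$.

Let $\Theta$ be the set of elements of degree $k-1$ over $\F$. For $n\ge3$ the proper subfields of $\mathbb F_{q^n}$ over $\F$ contain together at most $q^{n-2}$ elements. Indeed, this is clear for $n=3,4$, and for $n\ge5$ their number is less than $2q^{\lfloor n/2\rfloor}$. Thus
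\begin{equation}\label{eq:theta}
|\Theta|\ge(1-q^{-2})\,q^{k-1}.
\end{equation}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] Over $L_0$ the polynomial $P_k$ has an irreducible factor of degree $r$, whose roots have valuation $1/r$.
\item[(b)] Let $\theta\in\Theta$. Over $L_\theta$ the polynomial $P_k$ is the product of an Eisenstein polynomial of degree $c$ and of linear factors, whose roots reduce to the roots of $P_{k-1}$. These reductions are distinct and nonzero.
\item[(c)] Let $k\ge5$ and let $\theta$ have degree $k-2$. Over $L_\theta$ the polynomial $P_k$ is the product of an irreducible polynomial of degree $r-1$, $r$ or $r+1$ and of linear factors.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:closed} we have $P_k\equiv X^d+T\sum_{i=1}^{k-1}X^{d-q^{i-1}}\pmod{T^2}$. As $d<2r$, the Newton polygon has a side from $(d-r,1)$ to $(d,0)$.

(b) Put $\pi=T-\theta$. We have $P_k\equiv X^cP_{k-1}\pmod\pi$ and $v(P_k(0))=1$. Both $P_{k-1}(0)$ and $\disc P_{k-1}$ are units at $\theta$, so Hensel's lemma applies.

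(c) Again put $\pi=T-\theta$. Two steps of the recursion give
$$P_k=(X^r-[k-1])P_{k-2}-[k-2]X^cP_{k-3}.$$
Let $\alpha\in\Fb^\times$ be the $r$-th root of the value of $[k-1]$ at $\theta$. As $[i]$ has derivative $-1$, we get
$$P_k=(X-\alpha)^rP_{k-2}+\pi B,\qquad B\equiv P_{k-2}+X^cP_{k-3}\pmod\pi .$$
By Proposition~\ref{prop:disc}, the reduction of $P_{k-2}$ is separable and prime to that of $P_{k-3}$. So $r$ or $r+1$ roots of $P_k$ reduce to $\alpha$, and all others lie in $L_\theta$. If $B(\alpha)$ is a unit, the former are the roots of an Eisenstein polynomial in $X-\alpha$. Otherwise $P_{k-2}(\alpha)$ is a unit and $v(P_k(\alpha))\ge2$. We have $P_k'(\alpha)=\pi B'(\alpha)$, and the right side of \eqref{eq:wronski} has valuation $1$, so $v(P_k'(\alpha))=1$. The Newton polygon in $X-\alpha$ now gives a linear factor and an irreducible factor of degree $r-1$.
\end{proof}

\begin{proposition}\label{prop:primitive}
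The Galois group of $P_k$ over $L$ is transitive and primitive.
\end{proposition}
\begin{proof}
Suppose that $P_k$ is reducible. By Lemma~\ref{lem:local}(a) it has a monic factor $f\in\Fb[T][X]$ of degree $e$ with $1\le e\le d-r=d_{k-2}<c$. By Lemma~\ref{lem:local}(b), the nonzero polynomial $\Res(f,P_{k-1})$ vanishes to order at least $e$ at every $\theta\in\Theta$. Give $T$ weight $1$ and $X$ weight $q$. By the recursion each $P_i$ has weighted degree $qd_i$. Hence the roots of $P_k$ have valuation at least $-q$ at infinity, and $\deg_T\Res(f,P_{k-1})\le eqd_{k-1}$. It follows that $|\Theta|\le qd_{k-1}<\frac23q^{k-1}$, contrary to \eqref{eq:theta}.

Now suppose that there is a system of blocks of size $s$, with $1<s<d$. Assume that some subgroup is transitive on a set $J$ with $|J|\ge d/2$ and fixes all other roots. Then $s$ divides $|J|$, because a block meeting both $J$ and its complement would contain $J$. By Lemma~\ref{lem:local}(b) we get $s\mid c$, so $p\nmid s$ and $s\mid d_{k-1}$. For even $k$ this contradicts $d=qd_{k-1}+1$.

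Let $k$ be odd. Then $s\mid q^{k-1}-1$, and by Lemma~\ref{lem:local}(c) $s$ divides one of $r-1$, $r$, $r+1$. Multiplying by $q$ we see that $s\le q+1$. The blocks which meet the inertia orbit of Lemma~\ref{lem:local}(a) all meet it in the same number $s'$ of points. This number is a power of $p$, so $s'\le s-1$. Thus
$$d\ge\frac{r}{s'}\,s\ge\frac{s}{s-1}\,r\ge\frac{q+1}{q}\,r,$$
which contradicts \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
As $p\nmid c$, Lemma~\ref{lem:local}(b) shows that the group over $L$ contains a $c$-cycle. This cycle has $d_{k-1}$ fixed points. By Jones \cite{jones}, a finite primitive permutation group containing a nontrivial cycle with at least three fixed points contains the alternating group. We have $d_{k-1}\ge3$ unless $(q,k)=(2,4)$. In that case $c=3$, and a primitive group with a $3$-cycle contains the alternating group as well. The group over $K$ contains the one over $L$, so Corollary~\ref{cor:sign} finishes the proof.
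\end{proof}

\section{The para-Eisenstein polynomials $Q_k$}\label{sec:Q}

In this section $q\ge3$. The coefficients of $Q_k$ are polynomials in $T^q$. A purely inseparable extension does not change Galois groups, so we may replace $Q_k$ by the specialization $\widetilde Q_k$ of $F_k$ at $b_i=-[k-i]^{q^{i-1}}$. The polynomials $M_n(x)=x^{\epsilon_n}\widetilde Q_n(x^{q+1})$ satisfy
\begin{equation}\label{eq:M}
M_0=1,\quad M_1=x,\quad M_n=xM_{n-1}^q+[n-1]M_{n-2}^{q^2},\quad M_n'=M_{n-1}^q .
\end{equation}
Hence $M_n$ is separable and prime to $M_{n-1}$ at every $\theta$ where $[1]\cdots[n-1]$ does not vanish. The rational functions $w_n=M_n/M_{n-1}^q$ satisfy
\begin{equation}\label{eq:w}
w_1=x,\qquad w_n=x+[n-1]/w_{n-1}^q .
\end{equation}
Let $\mathcal Z$ be the set of nonzero roots of $M_k$. For $x\in\mathcal Z$ we have $w_k(x)=0$, and $j(x)=x^{q+1}$ is a root of $\widetilde Q_k$. We first study the distances between the elements of $\mathcal Z$ at all places.

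\begin{lemma}\label{lem:top}
At infinity, one root of $\widetilde Q_k$ has valuation $-q^{k-1}$, and all others have valuation at least $-q^{k-2}$.
\end{lemma}
\begin{proof}
All $b_i$ have degree $q^{k-1}$. On the disc $v(1/X)>q^{k-2}$, the factors in \eqref{eq:closed} with $i\ge2$ have positive valuation. So the part of the Newton polygon belonging to this disc is that of $1-b_1/X$.
\end{proof}

\begin{lemma}\label{lem:distance}
Let $x\neq x'$ lie in $\mathcal Z$. Then $v(x-x')\le1/(q-1)$ at every finite place, and $v(x-x')\le2q^{k-2}/(q^2-1)$ at infinity.
\end{lemma}
\begin{proof}
We use the chordal valuation
$$\lambda(a,b)=v(a-b)-\min(0,v(a))-\min(0,v(b)),$$
extended by continuity to the projective line. It is ultrametric and satisfies $\lambda(a^q,b^q)=q\lambda(a,b)$. Moreover $\lambda(a,b)\ge v(a-b)$, with equality if $a$ and $b$ are integral. The map $a\mapsto u/a$ with $v(u)\ge0$ lowers $\lambda$ by at most $v(u)$, and the map $a\mapsto a+u$ lowers it by at most $2\max(0,-v(u))$. Put $\mu=v(x-x')$.

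At a finite place $x$ and $x'$ are integral and $v([n])\le1$. Let $\lambda_n=\lambda(w_n(x),w_n(x'))$. By \eqref{eq:w} we have $\lambda_1=\mu$ and $\lambda_n\ge\min(\mu,q\lambda_{n-1}-1)$. If $\mu>1/(q-1)$, then $\lambda_n\ge\mu$ for all $n$. But $x=-[k-1]/w_{k-1}(x)^q$, and likewise for $x'$. This gives $\mu\ge q\mu-1>\mu$, a contradiction.

At infinity, if $j(x)$ or $j(x')$ is the large root of Lemma~\ref{lem:top}, then $\mu<0$. Otherwise $v(x),v(x')\ge-\rho$ with $\rho=q^{k-2}/(q+1)$. Choose $\sigma_n$ with $v(\sigma_n)=-q^{n-1}/2$ and put $\widehat w_n=w_n/\sigma_n$. Then $\widehat w_n=x/\sigma_n+u_n/\widehat w_{n-1}^{\,q}$ with units $u_n$. For $\lambda_n=\lambda(\widehat w_n(x),\widehat w_n(x'))$ we obtain
$$\lambda_1\ge\mu+1/2,\qquad\lambda_n\ge\min\bigl(\mu+q^{n-1}/2,\ q\lambda_{n-1}-2\rho\bigr).$$
If $\mu>2\rho/(q-1)$, then $\lambda_n\ge\mu+q^{n-1}/2$ for all $n$. The element $x/\sigma_k=-u_k/\widehat w_{k-1}(x)^q$ is integral, and so is $x'/\sigma_k$. Hence $\mu+q^{k-1}/2=q\lambda_{k-1}\ge q\mu+q^{k-1}/2$, again a contradiction.
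\end{proof}

At a place above $\Theta$ we call two elements of $\mathcal Z$ equivalent if they have the same reduction. The equivalence classes will be called \emph{clusters}.

\begin{lemma}\label{lem:cluster}
Let $\theta\in\Theta$, and let $\varpi^{q-1}=[k-1]$.
\begin{enumerate}
\item[(a)] A cluster with reduction $0$ occurs only for even $k$. It consists of $q+1$ roots with the same value of $j$, and these roots and their differences have valuation $1/(q+1)$.
\item[(b)] A cluster with reduction $\alpha\ne0$ consists of $q$ roots $x$ with $v(x-\alpha)=1/q$, whose differences have valuation $1/(q-1)$. Each of them generates over $L_\theta(\varpi)$ the Galois extension of degree $q$ given by
$$z^q-z=-\gamma/\varpi,\qquad\text{where }\gamma\in\Fb,\quad\gamma^{q-1}=\alpha^{q+1}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
We use the uniformizer $\pi=-[k-1]$. Modulo $\pi$ we have $M_k\equiv xM_{k-1}^q$, where $M_{k-1}$ is separable and prime to $M_{k-2}$. By \eqref{eq:M}, $M_{k-1}(0)$ is a unit for odd $k$, while $M_{k-1}(0)=0$ and $v(M_k(0))=1$ for even $k$. This proves (a) and gives the size of the clusters in (b).

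Let $x$ reduce to $\alpha\ne0$ and put $\omega=w_{k-1}(x)$. Then $x\omega^q=\pi$, so $v(\omega)=1/q$. Since $w_{k-1}'=1$, we have $x=\alpha+\omega+O(\omega^2)$. Hence
$$\omega^q=\pi\bigl(\alpha^{-1}-\alpha^{-2}\omega+O(\omega^2)\bigr).$$
For $z_1=\gamma\omega/(\alpha\varpi)$ this becomes $z_1^q-z_1=-\gamma/\varpi+O(\omega^2/\varpi)$. The error term has positive valuation because $q\ge3$. By Hensel's lemma $L_\theta(\varpi,x)$ contains an exact solution $z$ with $v(z-z_1)>0$. It has degree $q$ over $L_\theta(\varpi)$, so it generates the same field as $x$. Its conjugates differ from it by the elements of $\F^\times$. So the conjugates of $\omega$, and those of $x$, differ by elements of valuation $v(\varpi)$.
\end{proof}

Let $\Omega$ be the splitting field of $M_k$ over $L$. We normalize each place $v$ of $\Omega$ so that it extends a normalized valuation of $L$, and give it the weight $n_v=[\Omega_v:L_v]/[\Omega:L]$. The weights above any place of $L$ add up to $1$, and $\sum_vn_vv(a)=0$ for $a\in\Omega^\times$. The next proposition uses the positivity of the non-archimedean energy, as in the theory of equidistribution of small points \cite{br}.

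\begin{proposition}\label{prop:energy}
Let $H\le\Gal(\Omega/L)$. Let $\mathcal Y$ be a nonempty $H$-stable set of roots of $\widetilde Q_k$. Call a place $v$ above $\Theta$ \emph{bad} for $x\in\mathcal Z$ if the values of $j$ on the cluster of $x$ do not lie in a single $H$-orbit. Suppose that for every $x$ with $j(x)\in\mathcal Y$, the bad places have total weight $\beta(x)<\frac4{15}q^{k-1}$. Suppose also that either $H=\Gal(\Omega/L)$, or $\widetilde Q_k$ is irreducible and $H$ is arbitrary. Then $H$ is transitive on $\mathcal Y$.
\end{proposition}
\begin{proof}
If not, there is a nonzero function $\chi:\mathcal Z\to\mathbb R$ with sum zero which depends only on the $H$-orbit of $j(x)$ and vanishes for $j(x)\notin\mathcal Y$. Put
$$E_v=\sum_{x\ne x'}\chi(x)\chi(x')\,v(x-x').$$
The product formula gives $\sum_vn_vE_v=0$. For $B\subset\mathcal Z$ write $\chi(B)=\sum_{x\in B}\chi(x)$.

Suppose that $v(x-x')\le\delta$ for all $x\ne x'$. Since $\chi(\mathcal Z)=0$, we have
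$$E_v+\delta\sum_x\chi(x)^2=\int_{-\infty}^{\delta}\sum_B\chi(B)^2\,dy\ge0,$$
where $B$ runs over the classes of the equivalence relation $v(x-x')\ge y$. We use this with Lemma~\ref{lem:distance} above infinity and above the $\theta$ of degree at most $k-2$. There are fewer than $q^{k-1}/(q-1)$ such $\theta$. Above the $\theta$ of degree at least $k$ we have $E_v=0$. So the places not above $\Theta$ contribute at least
$$-\Bigl(\frac{q^{k-1}}{(q-1)^2}+\frac{2q^{k-2}}{q^2-1}\Bigr)\sum_x\chi(x)^2\ \ge\ -\frac{q^{k-1}}3\sum_x\chi(x)^2 .$$

Above $\Theta$, Lemma~\ref{lem:cluster} gives $E_v=\sum_B\delta_B\bigl(\chi(B)^2-\sum_{x\in B}\chi(x)^2\bigr)$. Here $B$ runs over the clusters and $(|B|,\delta_B)$ is $(q,\frac1{q-1})$ or $(q+1,\frac1{q+1})$. If $\chi$ is constant on $B$, the term of $B$ is at least $\frac34\sum_{x\in B}\chi(x)^2$. Otherwise $v$ is bad for all $x\in B$, and the term is at least $-\frac12\sum_{x\in B}\chi(x)^2$. With \eqref{eq:theta} we find
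$$0\ge\sum_x\chi(x)^2\Bigl(\frac34|\Theta|-\frac54\beta(x)-\frac{q^{k-1}}3\Bigr)\ge\sum_x\chi(x)^2\Bigl(\frac{q^{k-1}}3-\frac54\beta(x)\Bigr)>0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
For $H=\Gal(\Omega/L)$ there are no bad places by Lemma~\ref{lem:cluster}. So $\widetilde Q_k$ is irreducible. Its roots therefore all have the same height $h=\sum_vn_v\max(0,-v(j))$, and $dh$ is the largest degree of a coefficient of $\widetilde Q_k$. By \eqref{eq:closed} this degree is at most $kq^{k-1}/2$. Hence $h\le kq/2$.

Now assume $q^{k-5}\ge12k$. Let $1\le t\le3$, and let $x_0,\dots,x_t\in\mathcal Z$ be such that the $j_i=j(x_i)$ are distinct. Let $H$ be the subgroup fixing $j_1,\dots,j_t$. Put
$$\Phi=j_1\cdots j_t\cdot\det\Bigl(j_i^{(q^a-1)/(q-1)}\Bigr)_{0\le a,i\le t}.$$
If $y_i^{q-1}=j_i$, this determinant is the Moore determinant $\det(y_i^{q^a})$ divided by $y_0\cdots y_t$. So it vanishes exactly when the $y_i$ are linearly dependent over $\F$. By Lemma~\ref{lem:top} and irreducibility, each $y_i$ is strictly larger than all the others at some place above infinity. Thus $\Phi\ne0$.

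Let $v$ lie above $\Theta$, with $v(\Phi)=0$. We claim that $v$ is not bad for $x_0$. If $x_0$ reduces to $0$, this is Lemma~\ref{lem:cluster}(a). Otherwise all $x_i$ are units, and the constants $\gamma_0,\dots,\gamma_t$ of Lemma~\ref{lem:cluster}(b) are linearly independent over $\F$, again by the Moore determinant. Under Artin--Schreier theory the extension of $L_\theta(\varpi)$ generated by $x_i$ corresponds to the group $\F\gamma_i/\varpi$, and distinct constant multiples of $1/\varpi$ define distinct classes. So these $t+1$ extensions are linearly disjoint. The local automorphisms fixing $x_1,\dots,x_t$ are therefore transitive on the cluster of $x_0$, which proves the claim.

By Lemma~\ref{lem:cluster}, each $j_i$ differs from its reduction by an element of valuation at least $1/q$. Hence $v(\Phi)\ge1/q$ at every bad place. The degree of $\Phi$ in each $j_i$ is at most $q^2+q+2$, so the product formula gives
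$$\beta(x_0)\le q\sum_vn_v\max(0,-v(\Phi))\le4q(q^2+q+2)h\le\tfrac{28}9kq^4<\tfrac4{15}q^{k-1}.$$
By Proposition~\ref{prop:energy}, $H$ is transitive on the roots other than $j_1,\dots,j_t$. So the Galois group of $\widetilde Q_k$ over $L$ is $4$-transitive. A $4$-transitive group of degree greater than $24$ contains the alternating group \cite{cameron}, and here $d>q^4>24$. We conclude with Corollary~\ref{cor:sign}.
\end{proof}

\section{The Deuring polynomials of level $T$}\label{sec:deuring}

Now $q$ is arbitrary again. The polynomials of \cite{bb} are given by $p_0=1$, $p_1=s-1$ and
$$p_{i+1}=(s^{q^i}-1)p_i+(1-T^{1-q^i})s^{q^i}p_{i-1}.$$
The polynomials $(-1)^nT^{q+\dots+q^n}p_n(-u/T^q)$ satisfy the first recursion in \eqref{eq:forms} with $g=u+T^q$ and $\Delta=u^q$. So, up to a factor in $K^\times$, the substitution $s=-u/T^q$ turns $p_k(s)/(s-1)^{\epsilon_k}$ into
$$\prod_{P_k(\xi)=0}\bigl((u+T^q)^{q+1}-\xi u^q\bigr).$$
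In the variable $y=T+T^{q+1}/u$ the factor belonging to $\xi$ becomes
$$f_\xi(y)=y^{q+1}-\xi y+\xi T .$$
This is a projective polynomial in the sense of Abhyankar \cite{abhyankar}. Its roots $y=z^{q-1}$ correspond to the lines in the plane over $\F$ formed by the solutions of $z^{q^2}-\xi z^q+\xi Tz=0$. Hence the Galois group over $K$ is contained in $\PGL_2(\F)\wr G_k$. For a basis $z_1,z_2$ of this plane one checks that $(z_1z_2^q-z_2z_1^q)^{q-1}=\xi T$. So for odd $q$ the quotient $\PGL_2(\F)/\PSL_2(\F)$ corresponds to $\sqrt{\xi T}$. For $q=2$ the quotient $S_3/A_3$ corresponds to $\wp(Z)=1+\xi/T^2$, by Lemma~\ref{lem:sign}.

Let $\Gamma$ be the Galois group of $\prod f_\xi$ over $L$. Let $\Omega$ now be the splitting field of $P_k$ over $L$, and let $N\le\PGL_2(\F)^d$ be the kernel of $\Gamma\to\Gal(\Omega/L)=G_k$.

\begin{lemma}\label{lem:fibre}
The group $N$ contains an element $\tau$ which is a $(q+1)$-cycle in $c$ coordinates and trivial in the others. The Galois group of $f_\xi$ over $L(\xi)$ is $\PGL_2(\F)$.
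\end{lemma}
\begin{proof}
Let $\theta\in\Theta$ and apply Lemma~\ref{lem:local}(b). For the $c$ roots $\xi$ of positive valuation, $f_\xi$ is an Eisenstein polynomial over $L_\theta(\xi)$. For the other roots $f_\xi$ splits over $L_\theta$. So inertia is generated by a cycle of length $(q+1)c$, and we let $\tau$ be its $c$-th power.

At a place above $T=0$ with $v(\xi)=1/r$, the polynomial $f_\xi$ has $q$ roots of valuation $1/(qr)$. So $q$ divides the order of its Galois group over $L(\xi)$. This group contains a $(q+1)$-cycle, hence all Sylow $p$-subgroups of $\PGL_2(\F)$, and hence $\PSL_2(\F)$. For odd $q$ the cycle is an odd permutation and does not lie in $\PSL_2(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We have to show that $N=\PGL_2(\F)^d$. First let $q\ge3$. Then no proper normal subgroup of $\PGL_2(\F)$ contains a $(q+1)$-cycle. By Lemma~\ref{lem:fibre}, $N$ projects onto each coordinate. For a set $I$ of coordinates, let $N(I)$ be the normal subgroup of $N$ consisting of the elements trivial outside $I$. If $I$ is the support of a conjugate of $\tau$, then $N(I)$ projects onto each coordinate in $I$, for the same reason. Since $0<c<d$ and $G_k$ is $2$-transitive, each singleton $\{\xi\}$ is an intersection $I_1\cap\dots\cap I_n$ of such supports. The iterated commutator $[N(I_1),\dots,N(I_n)]$ lies in $N(\{\xi\})$. It projects onto a term of the lower central series of $\PGL_2(\F)$, and every such term contains $\PSL_2(\F)$. Hence $N\supseteq\PSL_2(\F)^d$, which settles the case of even $q\ge4$.

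For odd $q$, the quotient $N/\PSL_2(\F)^d$ is an $S_d$-stable subspace of $\mathbb F_2^d$. It contains a nonconstant vector, namely the image of $\tau$, and therefore all vectors of even weight. It remains to see that
$$\prod_\xi\xi T=\pm T^d\,[k-1][k-3]\cdots$$
is not a square in $\Omega$. The only quadratic subextension of $\Omega/L$ is $L(\sqrt{\disc P_k})$. Our element has order $1$ at $\theta\in\Theta$, so it is not a square in $L$. It is a unit at the $\theta$ of degree $k-2$, where $\disc P_k$ has odd order. This proves the claim.

Finally let $q=2$. The sets $I$ of roots with $\sum_{\xi\in I}\xi/T^2\in\wp(\Omega)$ form an $S_d$-stable subspace $V$ of $\mathbb F_2^d$. The sum over all roots is $[1]/T^2=1+1/T$, which is congruent neither to $0$ nor to $1/[1]$ modulo $\wp(L)$. By Corollary~\ref{cor:sign}, the set of all roots is not in $V$. So if $V\neq0$, then $V$ consists of the sets of even size, $d$ is odd, and $(\xi+T)/T^2\in\wp(\Omega)$ for each root $\xi$. Since $\Gal(\Omega/L(\xi))=S_{d-1}$, one of the elements
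$$(\xi+T)/T^2,\qquad(\xi+T)/T^2+1/[1]$$
then lies in $\wp(L(\xi))$. But both have a pole of odd order $2r-1$ at the place of $L(\xi)$ given by Lemma~\ref{lem:local}(a). Thus $V=0$, and $N$ maps onto $(S_3/A_3)^d$. The commutator of $\tau$ with an element of $N$ that is odd in just one coordinate, chosen in the support of $\tau$, generates the factor $A_3$ in that coordinate. By transitivity $N\supseteq A_3^d$, and so $N=S_3^d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abhyankar} S.~S.~Abhyankar, Projective polynomials, \emph{Proc. Amer. Math. Soc.} 125 (1997).

\bibitem{br} M.~Baker and R.~Rumely, \emph{Potential Theory and Dynamics on the Berkovich Projective Line}, Amer. Math. Soc., 2010.

\bibitem{bb} A.~Bassa and P.~Beelen, Explicit equations for Drinfeld modular towers, arXiv:1110.6076.

\bibitem{berlekamp} E.~R.~Berlekamp, An analog to the discriminant over fields of characteristic two, \emph{J. Algebra} 38 (1976).

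\bibitem{cameron} P.~J.~Cameron, Finite permutation groups and finite simple groups, \emph{Bull. London Math. Soc.} 13 (1981).

\bibitem{co1} G.~Cornelissen, Zeros of Eisenstein series, quadratic class numbers and supersingularity for rational function fields, \emph{Math. Ann.} 314 (1999).

\bibitem{co2} G.~Cornelissen, The 2-primary class group of certain hyperelliptic curves, \emph{J. Number Theory} 91 (2001).

\bibitem{ep} A.~El-Guindy and M.~A.~Papanikolas, Explicit formulas for Drinfeld modules and their periods, \emph{J. Number Theory} 133 (2013).

\bibitem{ge1} E.-U.~Gekeler, On the coefficients of Drinfeld modular forms, \emph{Invent. Math.} 93 (1988).

\bibitem{ge2} E.-U.~Gekeler, Some observations on the arithmetic of Eisenstein series for the modular group $\mathrm{SL}(2,\mathbb Z)$, \emph{Arch. Math.} 77 (2001).

\bibitem{ge3} E.-U.~Gekeler, Para-Eisenstein series for the modular group $\mathrm{GL}(2,\F[T])$, \emph{Taiwanese J. Math.} 15 (2011).

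\bibitem{jones} G.~A.~Jones, Primitive permutation groups containing a cycle, \emph{Bull. Aust. Math. Soc.} 89 (2014).

\bibitem{rsd} F.~K.~C.~Rankin and H.~P.~F.~Swinnerton-Dyer, On the zeros of Eisenstein series, \emph{Bull. London Math. Soc.} 2 (1970).

\bibitem{schur} I.~Schur, Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome, \emph{J. Reine Angew. Math.} 165 (1931).

\bibitem{swan} R.~G.~Swan, Factorization of polynomials over finite fields, \emph{Pacific J. Math.} 12 (1962).

\end{thebibliography}

\end{document}
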